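# MINIMAX RATES FOR BINARY REGRESSION MODELS WITH ERROR-PRONE COVARIATES

Claude

*Autonomous unpublished manuscript*

We study binary regression when some covariates are observed with normal errors of known covariance and the distribution of the true covariates is unspecified. For the probit link, the minimax rate is governed by the variance $v$ of the error in the linear predictor. It is $n^{-1/2+o(1)}$ if and only if $v\le\sqrt2$. For $\sqrt2<v\le2$ it is $n^{-\kappa(v)/2+o(1)}$, where $\kappa(v)$ is the saddle value of the harmonic measure of two discs in a half-plane. For all larger $v$ the rate remains polynomial, with an exponent of exact order $v^{-1/3}$; the usual deconvolution bounds have an exponent of order $1/v$. For the complementary log-log and Cauchy links no polynomial rate is possible at any positive error level, and we find the order of the logarithm of the minimax risk for bounded covariates. One construction attains all these rates. The probit results extend to varying-coefficient models.

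**1. Introduction.** A basic question about measurement error is how accurately regression coefficients can be estimated without a model for the unobserved covariates. Zhou and Liang (2009) considered

$$(1.1)\qquad E(Y|Z,X,U)=G\{\Theta^{\mathrm T}Z+\alpha^{\mathrm T}(U)X\},$$

where part of $Z$ is observed with error. They took $G$ to be the identity and left general links open. Zhang, Feng, Xu and Liang (2017) treated general links. Both papers obtain root-$n$ estimators by assuming that the unobserved covariate is a smooth function of an ancillary variable, so that it can be recovered by smoothing.

We ask what is possible when no such variable exists. Most of the paper concerns the binary model

$$(1.2)\qquad P(Y=1|Z)=G(\Theta^{\mathrm T}Z),\qquad \tilde Z=Z+e,\qquad e\sim N(0,\Sigma).$$

Only $(Y,\tilde Z)$ is observed, and the law $F$ of $Z\in\mathbb R^p$ is unknown. The matrix $\Sigma$ is known and may be singular, which allows for an intercept and for exactly observed covariates. The error in the linear predictor has variance $\Theta^{\mathrm T}\Sigma\Theta$, and $v$ denotes its maximum over the parameter set.

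EXAMPLE 1 (Logistic link). The conditional score of Stefanski and Carroll (1987) eliminates $F$ and yields root-$n$ estimators. It relies on a sufficient statistic that the other standard binary links lack.

EXAMPLE 2 (Probit link). Here $G=\Phi$, the standard normal distribution function, with density $\phi$. Carroll et al. (1984) studied this model with $F$ normal. For unrestricted $F$, the function $\Phi(\Theta^{\mathrm T}Z)$ has an unbiased estimator when $v<1$; see Buzas and Stefanski (1996).

EXAMPLE 3 (Complementary log-log and Cauchy links). These are $G(x)=1-\exp(-e^x)$ and $G(x)=1/2+\pi^{-1}\arctan x$. The first arises from grouped proportional hazards data, and the second is used for robustness.

Many general methods avoid modeling $F$; Carroll et al. (2006) give a survey. Stefanski (1989) and Nakamura (1990) introduced corrected scores, and Stefanski connected their existence with entire functions. Tsiatis and Ma (2004) constructed locally efficient estimators, which have rate $n^{-1/2}$ when the efficient score is nondegenerate. Related moment conditions were developed by Bonhomme (2012) and by Argañaraz and Escanciano (2026), who leave the case of zero information open. In binary panel models, Chamberlain (2010) showed that zero information is the rule outside the logistic case.

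The closest work on rates is that of Taupin (2001) and Butucea and Taupin (2008), who used weighted deconvolution for continuous responses. The latter paper asks whether root-$n$ estimation is always possible. Its Corollary 3.1 gives polynomial upper bounds when the weighted regression function and the error density both have Fourier transforms of Gaussian decay. For the probit function with Gaussian weights, such bounds have an exponent of order $1/v$. We know of no published determination of the minimax rate in Examples 2 and 3 once root-$n$ estimation fails.

We show that the probit model suffers a polynomial loss exactly when $v>\sqrt2$. We compute the exponent on an interval above this threshold and determine its order for every $v$. In Example 3 the risk decreases more slowly than any power of $n$. In all these cases no method can be root-$n$ consistent uniformly in $F$.

The reduction to a Hellinger modulus follows Le Cam (1973), Birgé (1983) and Donoho and Liu (1991), with tests in the form given by Juditsky and Nemirovski (2009). Polyanskiy, Suresh and Wu (2017) used duality and complex analysis to evaluate a related modulus in population recovery. Our contribution is the evaluation of the modulus for (1.2). The main step is a maximum principle for two analytic functions connected by a Volterra equation.

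Section 2 gives the estimator and the rates for (1.2). Section 3 treats varying coefficients, and Section 4 discusses what remains open. Assumptions and proofs are in the Appendix.

**2. Estimation of the parametric component.** Fix a large constant $L$, and let

$$\mathcal B_v=\{\Theta:|\Theta|\le L,\ \Theta^{\mathrm T}\Sigma\Theta\le v\},\qquad \mathcal F=\{F:E|Z|^4\le L,\ E(ZZ^{\mathrm T})\succeq L^{-1}I\}.$$

Write $P_{\Theta,F}$ for the law of one observation. The minimax risk is

$$\mathcal R_n=\inf_{\hat\Theta}\ \sup_{\Theta\in\mathcal B_v,\,F\in\mathcal F}E|\hat\Theta-\Theta|.$$

2.1. *The estimator.* Let $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, and define

$$h(\Theta,\Theta')=\inf_{F,F'\in\mathcal F}h(P_{\Theta,F},P_{\Theta',F'}),$$

$$m(\epsilon)=\sup\{|\Theta-\Theta'|:\Theta,\Theta'\in\mathcal B_v,\ h(\Theta,\Theta')\le\epsilon\}.$$

Put $\epsilon_n^2=(8p+4)(\log n)/n$, and take an $n^{-2}$-net of $\mathcal B_v$ with $O(n^{2p})$ points. For each pair of net points with $h(\Theta,\Theta')\ge\epsilon_n$, choose a bounded function $\varphi$ such that

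$$(2.1)\qquad \max\Big\{\sup_FE_{\Theta,F}\,e^{\varphi},\ \sup_FE_{\Theta',F}\,e^{-\varphi}\Big\}\le1-h^2(\Theta,\Theta')/4.$$

Eliminate $\Theta$ if $\sum_i\varphi(Y_i,\tilde Z_i)\ge0$, and eliminate $\Theta'$ otherwise. Let $\hat\Theta_n$ be the first net point that is never eliminated, or the first net point if there is none.

PROPOSITION 1. *Under Assumptions 1–3 in the Appendix, functions satisfying (2.1) exist, and*

$$c\,m(n^{-1/2})\le\mathcal R_n\le\sup_{\Theta,F}E|\hat\Theta_n-\Theta|\le m(\epsilon_n)+C/n.$$

Thus $\hat\Theta_n$ is optimal for every link and every $v$, up to a logarithmic factor in the sample size. It attains all the upper bounds in this section.

2.2. *The probit link.* Put $b=1/v$ and $\ell=(1+v)/(2+v)$. Let $\Pi$ be the open right half of the complex plane, and let $D_1$ and $D_2$ be the closed discs with diameters $[0,b]$ and $[\ell,1+b]$.

These discs have a statistical meaning. Write $T=\Theta^{\mathrm T}Z$. For $z$ inside $D_1$, the function $e^{-zT^2/2}$ has a bounded unbiased estimator. For $z$ inside $D_2-1$, it has an unbiased estimator whose product with the naive residual has bounded variance. The shift by one reflects the tail $e^{-T^2/2}$ of the link.

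The discs are disjoint exactly when $v>\sqrt2$. In that case let $\omega$ be the bounded harmonic function on $\Pi\setminus(D_1\cup D_2)$ with boundary values one on the two circles and zero on the imaginary axis, and set $\omega=1$ on the discs. Define

$$\kappa(v)=\min_{b\le x\le\ell}\omega(x)\quad(v>\sqrt2),\qquad \kappa(v)=1\quad(v\le\sqrt2).$$

We use the condition

$$(2.2)\qquad \omega(x)>\omega(x+1)\qquad\text{for }b<x<\ell.$$

Lemma A.1 shows that it holds for $\sqrt2<v\le2$.

THEOREM 1. *Let $G=\Phi$, and suppose that Assumptions 1–3 hold.*

(i) *If $v\le2$, or if $v>2$ and (2.2) holds, then $\mathcal R_n=n^{-\kappa(v)/2+o(1)}$.*

(ii) *Uniformly for $\sqrt2<v\le2$,*
$$1-\kappa(v)\asymp\exp\{-\pi^2/\operatorname{arcosh}(v^2-1)\}.$$

(iii) *$\mathcal R_n=n^{-1/2+o(1)}$ if and only if $v\le\sqrt2$.*

By (ii), the loss starts very slowly above the threshold. The next theorem covers all error levels above it.

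THEOREM 2. *Let $G=\Phi$, and suppose that Assumptions 1–3 hold. There are absolute constants $0<c_1<c_2$ such that, for every $v>\sqrt2$ and all large $n$,*

$$n^{-c_2v^{-1/3}}\le\mathcal R_n\le n^{-c_1v^{-1/3}}.$$

EXAMPLE 2 (cont.). For large $v$, the optimal exponent exceeds the deconvolution exponent by a factor of order $v^{2/3}$. The lower bounds use only covariates with exponential tails, so further moment assumptions do not help.

Theorem 2 also shows that some restriction is necessary in Theorem 1(i). The function $\omega$ is at most the sum of the harmonic measures of the two discs taken separately. Hence $\omega(x)\le b/x+Cx$ and $\kappa(v)=O(v^{-1/2})$, which is of smaller order than $v^{-1/3}$. The problem therefore has at least three regimes.

2.3. *Other links.* Let $\mathcal R_n^{\rm b}$ be the minimax risk when $\mathcal F$ is further restricted by $|Z|\le L$. Proposition 1 holds for this class as well.

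THEOREM 3. *Suppose that Assumptions 1–3 hold, and let $v>0$ be arbitrary. For the Cauchy link,*

$$\log(1/\mathcal R_n^{\rm b})\asymp\frac{\log n}{\log\log n}.$$

*For the complementary log-log link,*

$$\log(1/\mathcal R_n^{\rm b})\asymp\frac{\log n\,\log\log\log n}{\log\log n}.$$

*For the probit link, $\mathcal R_n^{\rm b}=n^{-1/2+o(1)}$.*

EXAMPLE 3 (cont.). A bound on the covariates removes the polynomial loss for the probit link, but not for these two links. Replication does not remove it either. With $k$ replicates the replicate mean is sufficient, and $v$ becomes $v/k$, which is still positive.

**3. Estimation of varying coefficients.** Suppose now that $U$ is also observed and that

$$(3.1)\qquad P(Y=1|Z,U)=\Phi\{\alpha^{\mathrm T}(U)Z\}.$$

This contains the binary probit form of (1.1), since $X$ may be included in $Z$ and some coefficients may be constant. Let $\mathcal R_n(s)$ be the minimax absolute-error risk for $\alpha(u_0)$, where $u_0\in(0,1)$ is fixed and $\alpha$ has Hölder smoothness $s>0$.

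THEOREM 4. *Suppose that Assumptions 1–4 hold. For $v$ as in Theorem 1(i),*

$$\mathcal R_n(s)=n^{-s\kappa(v)/\{2s+\kappa(v)\}+o(1)}.$$

*For every $v>\sqrt2$, the same expression is an upper bound with $2c_1v^{-1/3}$ in place of $\kappa(v)$, and a lower bound with $2c_2v^{-1/3}$ in its place.*

**4. Discussion.** The exact probit exponent is proved here for $v\le2$ and wherever (2.2) holds. For other $v$ we determine it only up to absolute constants, and we have not shown that $\log\mathcal R_n/\log n$ converges. The proofs suggest that $\omega$ should then be replaced by the solution of a free boundary problem with the constraint $\omega(x)\ge\omega(x+1)$. This remains a conjecture.

The lower bounds persist when $\Sigma$ is unknown. The upper bounds use normal errors with known covariance, and $\hat\Theta_n$ is expensive to compute. It would be useful to know whether the nonparametric maximum likelihood estimator attains the same rates. We also leave open the best rate for the constant coefficients in (1.1) when varying coefficients are present.

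## APPENDIX

### A.1. Assumptions.

1. The observations are independent and identically distributed. The error $e$ is independent of all other variables, and $\Sigma\ne0$.
2. The link $G$ is a distribution function with a bounded, continuous and positive density.
3. $\Theta\in\mathcal B_v$ and $F\in\mathcal F$. For the lower bounds, $L$ is sufficiently large in terms of $\Sigma$ and $v$. The upper bounds hold for every $L$.
4. In (3.1), $U$ has a density between $1/L$ and $L$ on $[0,1]$. Assumption 3 applies to each $\alpha(u)$ and to each conditional law of $Z$ given $U$. The Hölder norm of $\alpha$ of order $s$ is at most $L$.

Unless called absolute, the constants $c,C$ may depend on $G,L,\Sigma,v$ and on other parameters held fixed.

**A.2. Preliminary lemmas.** We use the two-constants theorem and the following standard facts; see Ransford (1995).

- (F1) The maximum principle for subharmonic functions that are bounded above permits finitely many exceptional boundary points, including infinity.
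- (F2) An upper bound for a subharmonic function on an open disc or half-plane persists at those boundary points that lie in its domain.
- (F3) A positive superharmonic function in a half-disc is, near the center, at least a positive multiple of the distance to the diameter.

Let $N_j\to\infty$, and let $g_j$ be holomorphic functions that are locally $e^{O(N_j)}$. Following the relaxed limits of Barles and Perthame (1987), put

$$\langle g\rangle(z)=\limsup_{j\to\infty,\ z'\to z}N_j^{-1}\log|g_j(z')|.$$

This is a decreasing limit of regularized suprema of subharmonic functions, so it is subharmonic or identically $-\infty$. If the $g_j$ have a cut, the same formula gives an upper semicontinuous extension to the cut. We omit the index $j$ from now on.

On a compact set $K$ we have $|g|\le\exp\{N\max_K\langle g\rangle+o(N)\}$. Cauchy's estimate gives $\langle g'\rangle\le\langle g\rangle$. If $I$ is an open real interval, then

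$$(\mathrm A.1)\qquad \int_I|g|\le e^{MN+o(N)}\quad\text{implies}\quad\langle g\rangle\le M\text{ on }I.$$

To see this, apply the two-constants theorem to a primitive of $g$ and differentiate.

For $v>\sqrt2$, write $\kappa=\kappa(v)$, call $(b,\ell)$ the gap, and fix a point $a$ of the gap with $\omega(a)=\kappa$. By symmetry, $\nabla\omega$ vanishes at every such point. We write $z=x+iy$.

LEMMA A.1. *Let $v>\sqrt2$. Then $\omega(z)\le\operatorname{Re}\{(1+b)/z\}$, $\omega$ is strictly decreasing on $[1+b,\infty)$, and $\partial_y\omega<0$ outside the discs when $y>0$. For $v\le2$, condition (2.2) and Theorem 1(ii) hold.*

PROOF. The first bound is the harmonic measure of the disc with diameter $[0,1+b]$, which contains both discs. For $r>1+b$, the function $\omega(z)-\omega(r^2/\bar z)$ is superharmonic in $\Pi\cap\{|z|<r\}$ with zero boundary values away from the origin. It is therefore positive, which gives the second assertion. Reflection in horizontal lines gives $\partial_y\omega\le0$ for $y>0$ by the same kind of comparison, and the strong maximum principle makes the inequality strict.

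Now let $v\le2$ and $\lambda=\operatorname{arcosh}(v^2-1)\le1.763$. The two points $p_1<p_2$ that are symmetric with respect to both circles satisfy

$$p_1+p_2=2(1+b)^2/(2+3b),\qquad p_1p_2=b(p_1+p_2)/2.$$

Put $\rho+i\vartheta=\log\{(z-p_1)/(p_2-z)\}$ with $|\vartheta|\le\pi$. The exterior of the discs becomes $\rho(b)<\rho<\rho(\ell)$, and the gap becomes $\vartheta=0$. Direct calculation gives

$$\rho(\ell)-\rho(b)=\lambda,\qquad\frac{p_2-p_1}{p_2+p_1}=\frac{\tanh(\lambda/2)}{1+b},\qquad\max_{[b,\ell]}\rho'=\rho'(b)=\frac{2(1+v)}{\tanh(\lambda/2)}.$$

From the closed left half-plane, the segment $[p_1,p_2]$ subtends an angle of at most $\arcsin\{(p_2-p_1)/(p_2+p_1)\}$. That half-plane therefore lies in $|\vartheta|\ge\vartheta_0$, where $\vartheta_0\ge5\pi/6$ and $\pi-\vartheta_0=O(\lambda)$. Bound $1-\omega$ by the harmonic measure of the two ends of the rectangle $|\vartheta|<\vartheta_0$. The half-strip formula gives, on the gap,

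$$1-\omega(x)\le\frac4\pi\,\frac{\sin[\pi\{\rho(x)-\rho(b)\}/\lambda]}{\sinh(\pi\vartheta_0/\lambda)}\le\frac{24(x-b)}{\lambda\tanh(\lambda/2)\sinh\{5\pi^2/(6\lambda)\}}.$$

The last denominator decreases on $(0,1.763]$ and exceeds $60$ at the endpoint. Hence $1-\omega(x)<(x-b)/2$. On the other hand, $1-\omega(x+1)\ge(x-b)/(x+1)>(x-b)/2$. This proves (2.2).

The display also gives $1-\kappa=O(e^{-\pi^2/\lambda})$. For the reverse bound, extend $1-\omega$ by one to the left half-plane. It is then superharmonic outside the discs. It equals one on the negative axis, which is the set $\{|\vartheta|=\pi,\ \rho(b)<\rho<0\}$. The length $\log(p_2/p_1)$ of this set is at least a fixed fraction of $\lambda$. Its harmonic measure from the center of the rectangle $|\vartheta|<\pi$ is therefore at least an absolute constant times $e^{-\pi^2/\lambda}$. □

Let $q(z)=(1-z)^{-1/2}$ on $\mathbb C\setminus[1,\infty)$. With integration along segments, define

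$$Q_ag(z)=\int_a^zq(z-w)g(w)\,dw,\qquad V_ag(z)=(Q_ag)'(z)=g(z)+\int_a^zq'(z-w)g(w)\,dw.$$

We use the same notation with other base points.

LEMMA A.2. *There is a function $\tilde q$, holomorphic on $\mathbb C\setminus[1,\infty)$, such that*

$$g(z)=V_ag(z)+\int_a^z\tilde q(z-w)V_ag(w)\,dw$$

*whenever $g$ is holomorphic near $[a,z]$ and $z-a\notin[1,\infty)$. This formula gives a two-sided inverse of $V_a$. In particular, $\langle g\rangle(z)\le\max_{[a,z]}\langle Q_ag\rangle$.*

PROOF. Take $\tilde q=\sum_{k\ge1}(-q')^{*k}$, with convolution along segments from zero. The slit plane is star-shaped, and on its compact subsets the $k$th term is at most $C^k/(k-1)!$. □

For a function $\psi(y,x)$ on $\{0,1\}\times\mathbb R$, let $A_y$ be the convolution of $\psi(y,\cdot)$ with the $N(0,v)$ density. Put

$$H=A_1-A_0,\qquad R=GA_1+(1-G)A_0.$$

Thus $R$ is the conditional mean of $\psi$ given the true linear predictor, and $H$ is its sensitivity to the success probability.

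LEMMA A.3. *Let $P=P_{\Theta,F}$ and $P'=P_{\Theta',F'}$ satisfy $h(P,P')\le\epsilon$, and let $\Delta=|\Theta'-\Theta|>0$. There are a signed measure $\mu$ and a positive measure $\sigma$ on $\mathbb R$ such that*

$$\int(1+|x|)\,d|\mu|\le C,\qquad c\Delta\le\sigma([-C,C])\le\sigma(\mathbb R)\le C\Delta,$$

$$(\mathrm A.2)\qquad\Big|\int R\,d\mu+\int H\,d\sigma\Big|\le C_\psi\,\epsilon.$$

*One may take $C_\psi=C\sup(|\psi|+|\partial_x\psi|)$. For $G=\Phi$ and sufficiently small $\Delta$, the following also hold, locally uniformly in $\theta$ and $\tau$.*

(a) *If $\theta<1$, then $\int e^{\theta x^2/2}d\sigma\le C\Delta$.*

(b) *If $\operatorname{Re}\tau>-1/\{2(1+v)\}$, then (A.2) holds with $C_\psi\le C$ for $\psi=e^{-\tau x^2/2}\{y-\Phi(x)\}$.*

PROOF. Adjoin an independent variable $e_0\sim N(0,v-\Theta^{\mathrm T}\Sigma\Theta)$, which does not change $h(P,P')$. Put $d=\Sigma\Theta/v$, $u=(\Theta'-\Theta)/\Delta$ and

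$$T=\Theta^{\mathrm T}Z,\qquad\tilde T=\Theta^{\mathrm T}\tilde Z+e_0,\qquad Z_\perp=Z-dT,\qquad\tilde Z_\perp=\tilde Z-d\tilde T.$$

Given $Z$, the variables $Y$, $\tilde T\sim N(T,v)$ and $\tilde Z_\perp\sim N(Z_\perp,\Gamma)$ are independent, where $\Gamma=\Sigma-vdd^{\mathrm T}$. Let $\chi(Z)=E(e^{-|\tilde Z_\perp|^2}|Z)$, which lies between $ce^{-|Z_\perp|^2}$ and $e^{-c|Z_\perp|^2}$. Define $\mu$ and $\sigma$ as the images under $T$ of

$$u^{\mathrm T}Z\,\chi\,d(F'-F)\qquad\text{and}\qquad u^{\mathrm T}Z\,\chi\,\{G(T+\Delta u^{\mathrm T}Z)-G(T)\}\,dF'.$$

The second measure is positive. The stated bounds on $\mu$ and $\sigma$ follow from the moment conditions, since $E[(u^{\mathrm T}Z)^21\{|Z|\le2L\}]\ge1/(2L)$.

Consider the statistic

$$\psi^\sharp=e^{-|\tilde Z_\perp|^2}\big\{u^{\mathrm T}(\tilde Z+2\Gamma\tilde Z_\perp)\,\psi(Y,\tilde T)-v\,u^{\mathrm T}d\;\partial_x\psi(Y,\tilde T)\big\}.$$

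Gaussian integration by parts gives $E(\psi^\sharp|Z)=u^{\mathrm T}Z\,\chi\,E\{\psi(Y,\tilde T)|Z\}$. The left side of (A.2) is therefore $|E_{P'}\psi^\sharp-E_P\psi^\sharp|$. By Cauchy–Schwarz, (A.2) holds with

$$(\mathrm A.3)\qquad C_\psi=\|\psi^\sharp\|_{L^2(P)}+\|\psi^\sharp\|_{L^2(P')}.$$

For (a), use $|Z|\le|Z_\perp|+C|T|$ and

$$|\Phi(T+\Delta u^{\mathrm T}Z)-\Phi(T)|\le\Delta|Z|e^{-T^2/2+\Delta|T||Z|}.$$

For (b), let $\mathcal E$ be the event $Y\ne1\{\tilde T>0\}$, so that $|Y-\Phi(\tilde T)|\le1_{\mathcal E}+e^{-\tilde T^2/2}$. Under $P'$, write $Y=1\{T+\Delta u^{\mathrm T}Z+\varepsilon>0\}$ with $\varepsilon$ standard normal, and put $\zeta=\tilde T-T-\varepsilon\sim N(0,1+v)$. On $\mathcal E$ we have $|\tilde T|\le|\zeta|+\Delta|Z|$. Since $|Z|\le|e|+|\tilde Z_\perp|+C|\tilde T|$, it follows that

$$|\tilde T|\le(1+C\Delta)|\zeta|+C\Delta(|e|+|\tilde Z_\perp|)\qquad\text{on }\mathcal E.$$

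The condition on $\tau$ now bounds $E_{P'}|\psi^\sharp|^2$ for small $\Delta$. The same argument applies under $P$. □

Put $\mu_1=G\mu+\sigma$ and $\mu_0=(1-G)\mu-\sigma$. The expression inside the absolute value in (A.2) equals $\int A_1d\mu_1+\int A_0d\mu_0$, and

$$(\mathrm A.4)\qquad\sigma=(1-G)\mu_1-G\mu_0.$$

LEMMA A.4. *Let $G=\Phi$. Then $m(\epsilon)\to0$ as $\epsilon\to0$. There is an absolute constant $\theta>0$ such that $m(\epsilon)\le C\epsilon^{\theta^2v^{-1/3}}$ whenever $v\ge\theta^{-3}$.*

PROOF. Taking $\psi=1\{y=k\}e^{-itx}$ in (A.2) gives

$$(\mathrm A.5)\qquad\Big|\int e^{-itx}d\mu_k\Big|\le C\epsilon(1+|t|)e^{vt^2/2},\qquad k=0,1.$$

Let $g(x)=e^{-x^2/2}\Phi(-x)$. By (A.4),

$$c\Delta\le\int e^{-x^2/2}d\sigma=\int g(x)\,d\mu_1-\int g(-x)\,d\mu_0.$$

The measures $\mu_k$ have bounded variation norms. Fourier inversion, (A.5) and dominated convergence therefore show that $\Delta\to0$ as $\epsilon\to0$.

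For $\operatorname{Re}z\ge0$, put $\mathcal L(z)=\int e^{-zx}d\mu_1$. Lemma A.3(a) gives $|\mathcal L(z)|\le Ce^{(\operatorname{Re}z)^2}$. In the same half-plane, $\int g(x)e^{zx}dx=\sqrt{2\pi}\,e^{z^2/2}\Phi(-z/\sqrt2)$ has modulus at most $C|e^{z^2/4}|$. Hence, for every $r>0$,

$$(\mathrm A.6)\qquad\Big|\int g\,d\mu_1\Big|\le C\int e^{(r^2-t^2)/4}|\mathcal L(r+it)|\,dt.$$

Write $\epsilon=e^{-N}$, $t_0=\sqrt{N/v}$ and $r=\theta v^{-1/6}\sqrt N\ge t_0$. By (A.5), $|\mathcal L|\le e^{-N/3}$ on $[-it_0,it_0]$ for large $N$. In the strip $0<\operatorname{Re}z<2r$, this segment has harmonic measure at least $c_0t_0/r$ from $r+it$ when $|t|\le5r$, with $c_0$ absolute. Choose $\theta^3=c_0/18$. Since $Nt_0=r^3/\theta^3$, for these $t$ we obtain

$$\log|\mathcal L(r+it)|\le C+4r^2-c_0Nt_0/(3r)=C-2r^2.$$

For $|t|>5r$, use $|\mathcal L|\le Ce^{r^2}$. Then (A.6) is at most $Ce^{-r^2}$. The term involving $\mu_0$ is symmetric, so $\Delta\le Ce^{-r^2}$. □

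LEMMA A.5. *Let $G=\Phi$ and $v>\sqrt2$, and assume (2.2). Then $m(\epsilon)\le\epsilon^{\kappa-o(1)}$.*

PROOF. Take a sequence of pairs as in Lemma A.3, with $\epsilon=e^{-N}\to0$. Then $\Delta\to0$ by Lemma A.4. Put $\delta=\limsup N^{-1}\log\Delta$; we must show that $\delta\le-\kappa$. Define

$$f(z)=\frac1{\sqrt{8\pi}}\int te^{-zt^2/2}d\mu(t),\qquad S(z)=\int e^{(1-z)t^2/2}d\sigma(t),\qquad\Psi=Q_bf+S.$$

On each compact subset of $\Pi$ these functions are eventually defined and uniformly bounded. They are holomorphic, except that $\Psi$ has a cut along $[1+b,\infty)$. Moreover, $\langle S\rangle\le\delta$ and $S(a)\ge c\Delta$.

*Step 1: bounds on the discs.* Put $z_\tau=\tau/(1+v\tau)$. This maps $\operatorname{Re}\tau>0$ onto the interior of $D_1$. For $\psi=xe^{-\tau x^2/2}$ we have $H=0$ and $R=(1+v\tau)^{-3/2}xe^{-z_\tau x^2/2}$. By (A.2) and (F2), $\langle f\rangle\le-1$ on $D_1\setminus\{0\}$.

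For $\tau$ as in Lemma A.3(b), the point $z=1+z_\tau$ ranges over the interior of $D_2$. For the function $\psi$ there, $(1+v\tau)^{1/2}H=e^{(1-z)x^2/2}$. With $k^2=z_{\tau+1}-z_\tau$, we also have

$$(1+v\tau)^{1/2}R=e^{-z_\tau x^2/2}\{\Phi(x)-\Phi(kx)\}=\frac x{\sqrt{8\pi}}\int_{z_{\tau+1}}^zq(z-w)e^{-wx^2/2}dw.$$

Integrate against $\mu$, and move the lower limit to $b$ along the arc $w=z_{\tau+t}$, $1\le t\le\infty$. The arc lies in $D_1\setminus\{0\}$, so this changes the integral by at most $e^{-N+o(N)}$. It avoids the cut of $q(z-w)$, because $w-z_\tau=t/\{(1+v\tau)(1+v\tau+vt)\}\notin(-\infty,0]$. Thus (A.2) gives $\langle\Psi\rangle\le-1$ inside $D_2$.

For nonreal $z\in\Pi+1$, route the integral $Q_bf(z)$ through $z-1$. This gives $\Psi(z)=\Psi_0(z)\pm iJ(z-1)$, where $\Psi_0$ is holomorphic on $\Pi+1$ and

$$J(\zeta)=\int_b^\zeta f(w)(\zeta-w)^{-1/2}dw.$$

The function $J^2$ is holomorphic on $\Pi$, and $\langle J\rangle(\zeta)\le\max_{[b,\zeta]}\langle f\rangle$. Consequently

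$$W(z)=\max\{\langle\Psi\rangle(z),\langle J\rangle(z-1)\}=\max\{\langle\Psi_0\rangle(z),\langle J\rangle(z-1)\}$$

is subharmonic on $\Pi+1$. It is at most $-1$ inside $D_1+1$. By (F2), $\langle\Psi\rangle\le-1$ on all of $D_2$, including the point $1+b$.

*Step 2: transfer between $f$ and $\Psi$.* Let $M$ be the least nonnegative number such that

$$(\mathrm A.7)\qquad\langle f\rangle\le M-\omega\ \text{ on }0<x\le a,\qquad\langle\Psi\rangle\le M-\omega\ \text{ on }x\ge a.$$

Off the cut we have

$$\Psi(z)=Q_af(z)+\int_b^aq(z-w)f(w)\,dw+S(z).$$

The bracket of the middle term is at most $M-\kappa$. Evaluating at $a$ gives

$$(\mathrm A.8)\qquad\delta\le M-\kappa.$$

Put $\omega^\flat(z)=\min_{[a,z]}\omega\le\kappa$. The last identity, (A.8) and Lemma A.2 yield

$$(\mathrm A.9)\qquad\max\{\langle f\rangle,\langle\Psi\rangle\}\le M-\omega^\flat$$

off the cut. For $f$, the bound extends to the cut by the sub-mean inequality.

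*Step 3: $M=0$.* Suppose that $M>0$, and call a point of equality in (A.7) a contact point. Both brackets are nonpositive, and $\omega$ vanishes on the imaginary axis and at infinity. By Step 1 and (F1), a contact point exists outside the discs.

Remove the discs and the cut from the open regions $0<x<a$ and $x>a$. Each remaining set is connected. Neither contains a contact point, by the strong maximum principle and Step 1. Three locations remain.

First consider a point $x+1$ of the cut, with $x>b$. By (A.7), (A.9), (2.2) and Lemma A.1,

$$\langle J\rangle(x)\le M-\min_{[b,x]}\omega<M-\omega(x+1).$$

Contact at $x+1$ would make it a local maximum of the subharmonic function $W+\omega$. That function would be locally constant, which would give contact points off the cut.

Next consider $a+iy$ with $y\ne0$. By Lemma A.1, $\omega^\flat=\omega$ near this point. So (A.9) extends both inequalities in (A.7) to a full neighborhood, and contact would again spread to one of the excluded sets.

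Finally, near $a$ both brackets are at most $M-\kappa+O(|z-a|^2)$, by (A.9). On its own side of the line $x=a$, each is at most $M-\omega-c|x-a|$, by (F3). Averaging over a small circle shows that both are strictly less than $M-\kappa$ at $a$.

There is thus no contact point, so $M=0$. Now (A.8) gives $\delta\le-\kappa$. □

We turn to lower bounds. Choose $\Theta_0\in\mathcal B_v$ with $\Theta_0^{\mathrm T}\Sigma\Theta_0=v$, and let $Z=T\Sigma\Theta_0/v+Z_\perp$. Here $Z_\perp$ lies in $\Theta_0^\perp$, is bounded, centered and independent of $T$, and has identity covariance on that subspace. For parameters proportional to $\Theta_0$, the variable $\tilde Z_\perp$ is independent of $(Y,\tilde T)$ and has a fixed law, so it can be discarded.

Let $F_0$ have density $e^{-|x|}/2$ for the probit link, and let it be uniform on $[-1,1]$ for the other links. Let $P_\Delta$ be the law of $(Y,\tilde T)$ when $T\sim F_0$ and $\Theta=(1-\Delta)\Theta_0$. Write $\|R\|_1=\int|R|\,dF_0$. Let $\mathcal U$ be the real unit ball of $L^2(P_0)$. For the probit link, restrict it to symmetric functions, meaning that $\psi(1-y,-x)=\psi(y,x)$.

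LEMMA A.6. *For small $\Delta>0$,*

$$h\{\Theta_0,(1-\Delta)\Theta_0\}\le\sqrt2\,\sup_{\psi\in\mathcal U}\Big[\int H(x)\{G((1-\Delta)x)-G(x)\}\,dF_0-\tfrac14\|R\|_1\Big].$$

PROOF. Let $k$ range over functions with $|k|\le1/2$ and $\int k\,dF_0=0$, taken even in the probit case. Let $P^k$ be the law with parameter $\Theta_0$ and $T\sim(1+k)F_0$. The functions $dP^k/dP_0$ form a convex subset of $L^2(P_0)$. By Hilbert space separation, its distance from $dP_\Delta/dP_0$ is

$$\sup_\psi\{E_{P_\Delta}\psi-\sup_kE_{P^k}\psi\},$$

where $\psi\in\mathcal U$ has $P_0$-mean zero. The first expectation is the integral in the statement. The second is $\int Rk\,dF_0$, which equals $\|R\|_1/4$ for $k=(\operatorname{sgn}R-\int\operatorname{sgn}R\,dF_0)/4$. Since $P^k\ge P_0/2$, the Hellinger distance is at most $\sqrt2$ times the $L^2(P_0)$ distance. □

For the probit link, the density of $P_0$ at $(y,x)$ is at least $c\exp[-x^2/\{2(1+v)\}-C|x|]$. It is at least $ce^{-|x|}$ when $y=1\{x>0\}$. By Cauchy–Schwarz, for $\psi\in\mathcal U$ the functions $A_0,A_1$ are entire and

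$$(\mathrm A.10)\qquad|A_0(z)|+|A_1(z)|\le C\exp\Big\{\frac{x^2}{2(2+v)}+\frac{y^2}{2v}+C|x|\Big\}.$$

Call $\theta\in(0,1)$ *admissible* if there is $c>0$ such that every sequence in $\mathcal U$ with $\|R\|_1\le e^{-N}$, $N\to\infty$, satisfies

$$\phi(x)|H(x)|\le\exp\{-(1-\theta)N+o(N)-cx^2\}\quad\text{uniformly on }\mathbb R.$$

Suppose that $\theta$ is admissible and $\theta<\theta'<1$. Together with (A.10), this gives $\phi|H|\le C\|R\|_1^{1-\theta'}e^{-cx^2}$ throughout $\mathcal U$. Also $|\Phi((1-\Delta)x)-\Phi(x)|\le\Delta|x|\phi(x)e^{\Delta x^2}$. Lemma A.6 therefore yields

$$(\mathrm A.11)\qquad h\{\Theta_0,(1-\Delta)\Theta_0\}\le\sqrt2\sup_{r\ge0}(C\Delta r^{1-\theta'}-r/4)\le C\Delta^{1/\theta'}.$$

Hence $m(\epsilon)\ge\epsilon^{\theta+o(1)}$ for every admissible $\theta$.

LEMMA A.7. *If $v>\sqrt2$ and (2.2) holds, then $\kappa$ is admissible.*

PROOF. Write $\psi=\psi_0(x)+\psi_1(x)(y-1\{x>0\})$, where $\psi_0$ is even and $\psi_1$ is odd. By density and (A.10), we may assume that they are finite real combinations of $e^{-\tau x^2/2}$ and of $xe^{-\tau x^2/2}$, respectively, with $\tau>0$. Put $t=x^2/2$. Their convolutions with the $N(0,v)$ density are

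$$B(x)=\sum_k\beta_ke^{-z_kt},\qquad H(x)=x\sum_k\gamma_ke^{-z_kt},\qquad0<z_k<b.$$

*Step 1: a Cauchy transform.* The density bounds above give $|B(z)|\le Ce^{y^2/(2v)+C|x|}$. By this bound and (A.10), the entire functions $B$ and $H/x$ of the complex variable $t$ are bounded by

$$C\exp\Big\{\max_{z\in D}\operatorname{Re}(-zt)+C|t|^{1/2}\Big\},$$

with $D=D_1$ and $D=D_2-1$, respectively. Take Laplace transforms along suitable rays. This shows that $\sum\beta_k/(z_k-\zeta)$ and $\sum\gamma_k/(z_k-\zeta)$ are locally bounded outside the respective discs, uniformly in $\psi$. By Cauchy's formula, the functional

$$\Lambda(g)=-(2\pi)^{-1/2}\sum_k\gamma_kg(z_k+1)$$

is at most $C\sup|g|$ in modulus for $g$ holomorphic on any fixed neighborhood of $D_2$.

Let $g_t(w)=e^{-wt}$. The contribution of $\psi_1=xe^{-\tau x^2/2}$ to $R$ is

$$(1+v\tau)^{-3/2}e^{-z_\tau t}\big[x\{\Phi(x)-\Phi(kx)\}-\phi(kx)/k\big],\qquad k^2=b-z_\tau.$$

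Write $\Phi(x)-\Phi(kx)$ as an integral, as in Lemma A.5, and integrate by parts. This gives

$$(\mathrm A.12)\qquad R(x)=B(x)+\Lambda(V_bg_t),\qquad\phi(x)H(x)=-x\Lambda(g_t).$$

Now put $J(w)=\Lambda\{q'(\cdot-w)\}$. This function is holomorphic and locally uniformly bounded for $\operatorname{Re}w>b$. Checking each Gaussian term shows that, on the gap,

$$J(w)=-\frac1{4\pi}(vw-1)^{-3/2}\int x\psi_1(x)\exp\Big\{-\frac{wx^2}{2(vw-1)}\Big\}dx.$$

Hence $|J(w)|\le C(w-b)^{-3/4}$ there, by Cauchy–Schwarz. Define

$$\hat R(\zeta)=\sum_k\frac{\beta_k}{z_k-\zeta}+\int_b^\ell\frac{J(w)}{w-\zeta}\,dw+\Lambda\Big(V_\ell\frac1{\,\cdot-\zeta}\Big).$$

It is holomorphic off the discs and the gap. Its continuations $\hat R_+$ and $\hat R_-$ across the gap, from above and from below, differ by $2\pi iJ$. The preceding bounds give $\langle\hat R\rangle\le0$ outside the discs, including on the gap.

For $\operatorname{Re}\zeta<0$, (A.12) gives $\hat R(\zeta)=\int_0^\infty xe^{\zeta x^2/2}R(x)\,dx$. So $\langle\hat R\rangle\le-1$ there, and by (F2) also on the imaginary axis away from zero.

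*Step 2: recovery of $\Lambda$.* Let $M$ be the least nonnegative number such that

$$(\mathrm A.13)\qquad\langle\hat R\rangle\le M-1+\omega\qquad\text{on }\Pi\setminus(D_1\cup D_2).$$

For $1+b<x_1<1+a$, let $K$ be a rectangle $[a,x_1]\times[-y_1,y_1]$ with $y_1$ large. By Lemma A.1, $\omega\le\max\{\kappa,\omega(x_1)\}$ on $\partial K$. For $g$ holomorphic near $K$,

$$\frac1{2\pi i}\oint_{\partial K}\hat R(\zeta)g(\zeta)\,d\zeta=-\Lambda(V_ag).$$

The rectangle has width less than one, so Lemma A.2 inverts $V_a$ boundedly on it. Therefore

$$(\mathrm A.14)\qquad|\Lambda(g)|\le\exp\big[N\{M-1+\max(\kappa,\omega(x_1))\}+o(N)\big]\sup_K|g|.$$

*Step 3: $M=0$.* Suppose that $M>0$. By (F1) and the strong maximum principle, equality holds in (A.13) at some point $x_0$ of the gap and nowhere off the gap. Apply (A.14) to $g=q'(\cdot-w)$, with $x_1$ slightly below $1+\min(x_0,a)$. By (2.2),

$$\langle J\rangle\le M-1+\omega(x_0)\quad\text{near }x_0,$$

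and the inequality is strict unless $\omega(x_0)=\kappa$.

In the strict case, $\max\{\langle\hat R\rangle,\langle J\rangle\}=\max\{\langle\hat R_+\rangle,\langle J\rangle\}$ is subharmonic near $x_0$. After subtracting $\omega$, it has a local maximum at $x_0$. This forces equality in (A.13) off the gap, a contradiction.

If $\omega(x_0)=\kappa$, then $\nabla\omega(x_0)=0$. By (F3), $\langle\hat R\rangle\le M-1+\omega-c|y|$ near $x_0$. Off the real axis we then have

$$\langle\hat R_+\hat R_-\rangle\le\langle\hat R\rangle+\max\{\langle\hat R\rangle,\langle J\rangle\}\le2(M-1+\kappa)+O(|z-x_0|^2)-c|y|.$$

Averaging over a small circle gives $\langle\hat R_+\hat R_-\rangle(x_0)<2(M-1+\kappa)$. Since $\psi$ is real, $|\hat R_+|=|\hat R_-|$ on the real axis. By (A.1), $\langle\hat R\rangle(x_0)<M-1+\kappa$, which is again a contradiction.

Thus $M=0$. Apply (A.14) to $g_t$, with $x_1$ so close to $1+a$ that $\omega(x_1)<\kappa$. By (A.12),

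$$\phi(x)|H(x)|\le|x|e^{-ax^2/2}e^{-(1-\kappa)N+o(N)}.\qquad\square$$

LEMMA A.8. *There is an absolute constant $C_0$ such that $C_0v^{-1/3}$ is admissible whenever $v>\max(16,C_0^3)$.*

PROOF. Write $A=A_1$. Symmetry gives $H(x)=A(x)-A(-x)$, and $A(x)=R(x)+\Phi(-x)H(x)$. Put $W=1+\langle A(\sqrt N\,\cdot)\rangle$. By (A.10), $W\le3/2$ on $|z|\le\sqrt v$. By (A.1), $\langle R(\sqrt N\,\cdot)\rangle\le-1$ on the real axis. It follows that

$$(\mathrm A.15)\qquad W(x)\le\max\{0,\ W(-x)-x^2/2\},\qquad x>0.$$

Let $x_0$ be the least nonnegative number with $W\le0$ on $(x_0,\sqrt v]$. By (A.15), $x_0\le\sqrt3$.

In a disc of radius $r$ slit along a radius, the circle has harmonic measure at most $(4/\pi)(r'/r)^{1/2}$ from points at distance $r'$ from the center. Apply this with center $x_0$ and $r=\sqrt v/2$. We obtain

$$W(z)\le3(|z-x_0|/\sqrt v)^{1/2},\qquad|z|\le\sqrt v.$$

If $x_0>0$, there are points $x\le x_0$ arbitrarily close to $x_0$ with $W(x)>0$. So (A.15) gives $x_0^2/2\le3(2x_0/\sqrt v)^{1/2}$, and hence $x_0\le5v^{-1/6}$. Young's inequality now gives $W(x)\le C_0v^{-1/3}+x^2/8$ for $|x|\le\sqrt v$. Thus

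$$|H(x)|\le\exp\{-(1-C_0v^{-1/3})N+x^2/8+o(N)\}$$

for $|x|\le\sqrt{vN}$. For larger $|x|$, (A.10) and $v\ge16$ give $|H(x)|\le Ce^{x^2/v}\le Ce^{-N+x^2/8}$. □

**A.3. Proofs of the main results.**

PROOF OF PROPOSITION 1. For fixed $P$ and $P'$, the infimum of $E_Pe^\varphi+E_{P'}e^{-\varphi}$ over bounded continuous $\varphi$ is $2-h^2(P,P')$. This expression is convex in $\varphi$, and it is affine and weakly continuous in $(F,F')$. The class $\mathcal F$ is convex and weakly compact. By Sion's (1958) minimax theorem, some $\varphi$ makes the sum of the two suprema in (2.1) at most $2-h^2(\Theta,\Theta')/2$. Adding a constant to $\varphi$ equalizes the two terms without increasing their sum. This proves (2.1).

Let $\Theta_*$ be a net point nearest to the true parameter. Replacing the true parameter by $\Theta_*$ changes the law of the sample by $O(1/n)$ in total variation. Under $\Theta_*$, each comparison eliminates $\Theta_*$ with probability at most $e^{-n\epsilon_n^2/4}=n^{-2p-1}$. With probability $1-O(1/n)$, therefore, $\Theta_*$ wins all its comparisons. In that case $h(\hat\Theta_n,\Theta_*)<\epsilon_n$, which gives the upper bound. The lower bound is Le Cam's two-point inequality. □

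PROOF OF THEOREM 1. Part (ii) is in Lemma A.1. For $v>\sqrt2$ satisfying (2.2), Lemmas A.5 and A.7 give $m(\epsilon)=\epsilon^{\kappa+o(1)}$, and Proposition 1 applies.

The risk is nondecreasing in $v$, and $\kappa(v)\to1$ as $v\downarrow\sqrt2$. This gives the upper bound for $v\le\sqrt2$. The matching lower bound follows from $h(P_0,P_\Delta)\le C\Delta$. Part (iii) follows from (i) and monotonicity, since $\kappa<1$ on $(\sqrt2,2]$. □

PROOF OF THEOREM 2. For $v$ above an absolute constant, combine Proposition 1 with Lemmas A.4 and A.8. For the remaining $v>\sqrt2$, use monotonicity in $v$ and Theorem 1, and adjust $c_1$ and $c_2$. □

PROOF OF THEOREM 3. *Upper bounds.* For bounded covariates, $\mu$ and $\sigma$ are supported in a fixed interval. The monomial $x^i$ is the convolution of a rescaled Hermite polynomial with the $N(0,v)$ density. So (A.3) gives $|\int x^id\mu_y|\le C^{i+1}\sqrt{i!}\,\epsilon$. If $\sum_{i\le k}g_ix^i$ approximates $G$ within $\delta_k$ on that interval, (A.4) yields

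$$\Delta\le C\delta_k+C\epsilon\Big(1+\sum_{i\le k}|g_i|C^i\sqrt{i!}\Big).$$

Write $\epsilon=e^{-N}$. For the Cauchy link, analyticity gives $\delta_k\le Ce^{-ck}$ with $|g_i|\le C^k$. For the complementary log-log link, Taylor approximation and Cauchy's estimate on $|z|=\log k$ give $\delta_k\le(C/\log k)^k$. In both cases take $k=\lfloor N/\log N\rfloor$, so that the second term is at most $e^{-N/2+o(N)}$.

For the probit link, the Taylor coefficients satisfy $|g_i|\le C/\sqrt{i!}$. Taking $k=\lceil3N/\log N\rceil$ gives $\Delta\le\epsilon^{1-o(1)}$. Proposition 1 now gives all three upper bounds.

*Lower bounds.* The probit lower bound is the parametric one. Put $N_k=k$ for the Cauchy link and $N_k=k\log\log k$ for the complementary log-log link. We claim that, for large $k$, all polynomials $A,H$ of degree at most $k$ satisfy

$$(\mathrm A.16)\qquad\sup_{[-1,1]}|H|\le e^{CN_k}\|R\|_1,\qquad R=A-(1-G)H.$$

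Otherwise there is a sequence with $\sup_{[-1,1]}|H|=1$ and $N_k^{-1}\log\|R\|_1\to-\infty$. Standard polynomial growth bounds give $|A(z)|+|H(z)|\le(C+C|z|)^k$. Take brackets with normalization $N_k$. By (A.1), $\langle R\rangle=-\infty$ on $(-1,1)$, and hence on every domain to which $G$ is continued.

For the Cauchy link, the continuations to a neighborhood of $2i$ through the right and left half-planes differ by one. So $\langle H\rangle=-\infty$ there, and hence everywhere. This contradicts the normalization of $H$.

For the complementary log-log link, consider the entire function

$$\mathcal W=A'H-AH'+e^zAH=R'H-RH'+e^zRH.$$

The second expression shows that $N_k^{-1}\log|\mathcal W|\to-\infty$ uniformly on $|z|\le1$. The first shows that $\log|\mathcal W|\le CN_k$ on $|z|=\log^2k$. By the three-circles theorem, the convergence to $-\infty$ is uniform on $|z|\le4\log k$.

On a subset of $[3\log k,3\log k+1]$ of measure at least $1/2$, every zero of $AH$ is at distance at least $1/(8k)$. There $|A'/A-H'/H|\le16k^2$, so $|\mathcal W|\ge|AH|$. By Remez's inequality, the supremum of $|AH|$ on $[-1,1]$ is at most $(C\log k)^{2k}$ times its supremum on this subset. It therefore tends to zero. This contradicts $AH=(1-G)H^2+RH$ and proves (A.16).

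For $\psi\in\mathcal U$, Cauchy–Schwarz gives $|A_y(z)|\le Ce^{C|z|^2}$. With $k=\lceil3\log n/\log\log n\rceil$, the Taylor polynomials of degree $k$ approximate $A_y$ within $1/n$ on $[-1,1]$. Hence (A.16) gives $\sup_{[-1,1]}|H|\le e^{CN_k}(\|R\|_1+C/n)$ on $\mathcal U$. Take $\Delta=ce^{-CN_k}$ in Lemma A.6. The Hellinger distance is then $O(1/n)$, so $\mathcal R_n^{\rm b}\ge ce^{-CN_k}$. □

PROOF OF THEOREM 4. In each bound, let $\theta$ be the exponent in the corresponding bound on $m(\epsilon)$ proved above. Let $I=[u_0-\varrho,u_0+\varrho]$, where $\varrho$ is a negative power of $n$.

*Upper bound.* Discretize the Taylor coefficients at $u_0$. This gives at most $n^C$ members of the coefficient class that approximate every member within $C\varrho^s$ on $I$. To each such $\alpha$, attach the set of laws of $(Y,\tilde Z,U)$ for which:

- $U$ has a density between $L^{-2}/|I|$ and $L^2/|I|$ on $I$;
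- the conditional law of $Z$ given $U$ lies in $\mathcal F$;
- the coefficient is $\alpha(U)+\zeta$, where the latent vector $\zeta$ satisfies $|\zeta|\le C\varrho^s$ and may depend arbitrarily on $(Z,U)$.

These sets are convex and weakly compact, and one of them contains the true law given $U\in I$. Apply the procedure of Section 2.1, with a larger constant in the threshold, to the observations with $U_i\in I$. Their number is of order $n\varrho$ except with exponentially small probability. With probability $1-O(1/n)$, the selected set is within Hellinger distance $\epsilon=C\{\log n/(n\varrho)\}^{1/2}$ of a correct set.

Let $\alpha,\alpha'$ index these two sets, and suppose that $\Delta=\sup_I|\alpha'-\alpha|\ge\varrho^s\log n$. Repeat the construction in Lemma A.3 with $\Theta=\alpha(U)$ and $u=\{\alpha'(U)-\alpha(U)\}/\Delta$. On $I$, the function $u$ is within $o(1)$ of a polynomial of bounded degree. So $|u|\ge1/2$ on a fixed fraction of $I$, and $\sigma([-C,C])\ge c\Delta$ still holds.

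The latent vectors add a signed measure to $\sigma$. It satisfies the upper bounds of Lemma A.3 with $\varrho^s=o(\Delta)$ in place of $\Delta$. Lemmas A.4 and A.5 use positivity of $\sigma$ only through $\int e^{-x^2/2}d\sigma\ge c\Delta$ and $S(a)\ge c\Delta$, and both inequalities survive this addition. Hence $\Delta\le\epsilon^{\theta-o(1)}$. The risk is at most $C\varrho^s\log n+(n\varrho)^{-\theta/2+o(1)}$. Take $\varrho=n^{-\theta/(2s+\theta)}$.

*Lower bound.* Let $U$ be uniform. Compare $\alpha\equiv\Theta_0$ with $\{1-\Delta(u)\}\Theta_0$, where $\Delta(u)$ is a smooth nonnegative bump supported in $I$, of height $c\varrho^s$ at $u_0$. Fix $\theta'>\theta$. For each $u\in I$, choose the two conditional covariate laws supplied by Lemma A.6 and (A.11). When $\theta=1$, use $F_0$ for both. Outside $I$, use the same law under both hypotheses. The $L^2(P_0)$ distance is continuous in $\Delta$, so finitely many choices suffice and they can be made measurably.

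The squared Hellinger distance between the two observation laws is at most $C\varrho^{1+2s/\theta'}$. Take $\varrho=n^{-\theta'/(2s+\theta')}$, apply the two-point inequality, and let $\theta'\downarrow\theta$. □
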